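\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}

\DeclareMathOperator{\CAP}{\it CAP}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\CF}{\mathcal F}

\begin{document}

\title[Zero modes of quasi-periodic Pauli operators]{Zero modes of 2D Pauli operators with quasi-periodic magnetic fields: six frequencies are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible values of $\dim\Ker H$ for a 2D Pauli operator $H$ whose magnetic field is almost periodic, has zero mean, and has its frequencies in a given group $\Lambda\subset\R^2$. They form the set $\{0\}$ if $\Lambda$ is discrete, $\{0,\infty\}$ if $\Lambda$ is neither discrete nor dense, and $\{0,1,2,\dots,\infty\}$ if $\Lambda$ is dense. We then solve the same problem for smooth and for analytic quasi-periodic fields with $N$ frequencies. The answer is $\{0\}$ for $N\le2$, $\{0,\infty\}$ for $N=3,4,5$, and $\{0,1,2,\dots,\infty\}$ for $N\ge6$. We also show that zero is never isolated in the spectrum when the mean field vanishes.
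\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the number of zero modes of the 2D Pauli operator $H$ with an almost periodic magnetic field $b$. Only the case where the mean value $b_0$ vanishes is in question, since otherwise there are infinitely many. A periodic field with $b_0=0$ has no zero modes. Bony, Espinoza and Raikov \cite{ber} discovered that for almost periodic fields with $b_0=0$ every multiplicity can occur. Their examples are Dirichlet series with the frequencies $n^{-t}\gamma$, $n\in\N$, where $\gamma$ runs over a finite set of directions. This leaves open which frequencies permit the phenomenon, and whether it occurs for quasi-periodic fields
\[
b(x)=F(\omega_1\cdot x,\dots,\omega_N\cdot x),\qquad F:\T^N\to\R,\quad \omega_j\in\R^2 .
\]

First, we fix an arbitrary group $\Lambda\subset\R^2$ and find all the multiplicities produced by fields with $b_0=0$ and frequencies in $\Lambda$ (Theorem \ref{th1}). A finite non-zero multiplicity occurs if and only if $\Lambda$ is dense, and then each multiplicity occurs for a dense set of fields. We also prove that $b_0=0$ always excludes a spectral gap above zero (Proposition \ref{gap}), which answers a question left open in \cite{ber}.

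Next, we turn to quasi-periodic fields with smooth or analytic $F$. Our main result, Theorem \ref{th2}, gives the complete list of multiplicities for every $N$. With $\Z_+=\{0,1,2,\dots\}$, the two theorems yield the following table of the possible values of $\dim\Ker H$ when $b_0=0$.
\[
\begin{array}{l|cccc}
 & N=1 & N=2 & N=3,4,5 & N\ge6\\ \hline
F\text{ continuous} & \{0\} & \{0,\infty\} & \Z_+\cup\{\infty\} & \Z_+\cup\{\infty\}\\
F\text{ smooth, or analytic} & \{0\} & \{0\} & \{0,\infty\} & \Z_+\cup\{\infty\}
\end{array}
\]
In particular, a zero eigenvalue of any prescribed finite multiplicity exists for an analytic field with six frequencies, and for no smooth field with five. The negative statements require no arithmetic condition on the frequencies.

The article has three further sections and an appendix. Section \ref{s2} reduces the problem to weighted spaces of entire functions. Section \ref{s3} treats general almost periodic fields, and Section \ref{s4} smooth quasi-periodic ones. Two propositions on the growth of solutions of the Poisson equation are proved in the Appendix.

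\section{Pauli operators and entire functions: general setting}\label{s2}

We identify $x\in\R^2$ with $z=x_1+ix_2$. Let $b:\R^2\to\R$ be bounded and continuous, and let $\varphi\in C^1(\R^2;\R)$ be a distributional solution of
\begin{equation}\label{poisson}
\Delta\varphi=b .
\end{equation}
In the gauge $A=(-\partial_2\varphi,\partial_1\varphi)$, the Pauli operator in $L^2(\R^2;\C^2)$ is
\[
H=\big((-i\nabla-A)^2-b\big)\oplus\big((-i\nabla-A)^2+b\big)=a^*a\oplus aa^*,\qquad a=-2ie^{-\varphi}\partial_{\bar z}e^{\varphi}.
\]
Let $\CF(\varphi)$ be the space of entire functions $f$ with $fe^{-\varphi}\in L^2(\R^2)$. Then $\Ker a=e^{-\varphi}\CF(\varphi)$, and $\Ker a^*$ is the complex conjugate of $e^{\varphi}\CF(-\varphi)$; see \cite{ac} or \cite[Section 4]{ber}. Hence
\[
n(b):=\dim\Ker H=\dim\CF(\varphi)+\dim\CF(-\varphi).
\]
The two dimensions do not change if a harmonic or a bounded function is added to $\varphi$. Consequently, $n(b)=0$ if \eqref{poisson} has a bounded solution, and
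\begin{equation}\label{trig}
n(b+p)=n(b)\quad\text{for every real trigonometric polynomial $p$ of zero mean.}
\end{equation}

The next lemma collects some standard facts.

\begin{lem}\label{l1}
{\rm (i)} If $f\in\CF(\varphi)$, then $|f|e^{-\varphi}\to0$ at infinity.

\noindent{\rm (ii)} If $\CF(\varphi)\ne\{0\}$, then $\CF(-\varphi)=\{0\}$.

\noindent{\rm (iii)} If $0<\dim\CF(\varphi)<\infty$, then \eqref{poisson} has a non-negative solution tending to $+\infty$ at infinity.

\noindent{\rm (iv)} If $b(\cdot+\tau)=b$ for some $\tau\ne0$, then $n(b)\in\{0,\infty\}$.

\noindent{\rm (v)} If $\varphi(x)\ge|x_1|-C$ on $\R^2$, then $n(b)=\infty$.
\end{lem}

\begin{proof}
(i) For fixed $y$, the function $\ln|f|-\varphi+\|b\|_\infty|\cdot-y|^2/4$ is subharmonic. Therefore $|f(y)|^2e^{-2\varphi(y)}\le C\int_{|x-y|<1}|f|^2e^{-2\varphi}dx$.

(ii) If $f\in\CF(\varphi)$ and $g\in\CF(-\varphi)$, then $fg$ is entire and integrable, so it vanishes.

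(iii) Let $0\neq f\in\CF(\varphi)$. Dividing out its zeros one at a time produces linearly independent elements of $\CF(\varphi)$. The process must stop, so $\CF(\varphi)$ contains a function $f_0$ without zeros. By (i), $\varphi-\ln|f_0|+C$ is the required solution for large $C$.

(iv) Write $\varphi(\cdot+\tau)-\varphi=\re g$ with $g$ entire. The map $f\mapsto e^{-g}f(\cdot+\tau)$ is an isometry of $\CF(\varphi)$. If $0<\dim\CF(\varphi)<\infty$, it has an eigenvector $f$. Then $|f|e^{-\varphi}$ is $\tau$-periodic, contrary to (i). The same applies to $-\varphi$.

(v) For $g\in C_0^\infty(-\frac12,\frac12)$ put $f(z)=\int g(\xi)e^{\xi z}d\xi$. By the Plancherel theorem $\int|f|^2dx_2\le C_ge^{|x_1|}$, so $f\in\CF(\varphi)$.
\end{proof}

We will also use an elementary form of the sampling theorem for the Fock space (see \cite{sw} for the sharp version).

\begin{lem}\label{l2}
Let $\eta>0$, and assume that every point of $\C$ is within distance $\eta^{-1/2}/12$ of a point of the set $\Gamma$. If $f$ is entire and $B:=\sup_\C|f|e^{-\eta|z|^2}<\infty$, then $B\le2\sup_\Gamma|f|e^{-\eta|z|^2}$.
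\end{lem}

\begin{proof}
For $w\in\Gamma$ put $g(\zeta)=f(w+\zeta)e^{-2\eta\bar w\zeta-\eta|w|^2}$. Then $|g|\le eB$ for $|\zeta|\le\eta^{-1/2}$. By the Schwarz lemma, for $|\zeta|\le\eta^{-1/2}/12$ we have
\[
|f(w+\zeta)|e^{-\eta|w+\zeta|^2}\le|g(\zeta)|\le|g(0)|+\tfrac{2e}{12}B\le|f(w)|e^{-\eta|w|^2}+\tfrac12B .\qedhere
\]
\end{proof}

Finally, we need the following result of Rozenblum and Shirokov.

\begin{proposition}[{\cite[Theorem 3.2]{rs}, \cite[Theorem 2.6]{bly}}]\label{rs}
If $w:\R^2\to\R$ is a finite subharmonic function and the measure $\Delta w$ has infinite mass, then $\dim\CF(w)=\infty$.
\end{proposition}

\section{Almost periodic magnetic fields}\label{s3}

\subsection{Known results}
For fields of finite total variation, $n(b)$ is determined by the flux \cite{ac,ev}, and for fields of one sign it is computed in \cite{rs,bly}. No general formula is known when $b$ changes sign and is not integrable; see \cite{rs2,bly}. For almost periodic $b$ with $b_0\ne0$, zero is an isolated eigenvalue of infinite multiplicity (\cite[Theorem 3.11]{rs}, \cite[Section 4.2]{ber}). If $b_0=0$ and the Fourier coefficients satisfy $\sum|b_\lambda|(1+|\lambda|^{-2})<\infty$, then \eqref{poisson} has a bounded solution and $n(b)=0$. Examples with $b_0=0$ and any given $n(b)\in\N\cup\{\infty\}$ are constructed in \cite[Theorems 4.6 and 4.8]{ber}.

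\subsection{Fields with a prescribed group of frequencies}
For a subgroup $\Lambda\subset\R^2$, let $\CAP_0(\Lambda)$ be the uniform closure of the real trigonometric polynomials with frequencies in $\Lambda\setminus\{0\}$.

\begin{thm}\label{th1}
The set of values of $n$ on $\CAP_0(\Lambda)$ is

\noindent{\rm (i)} $\{0\}$ if $\Lambda$ is discrete;

\noindent{\rm (ii)} $\{0,\infty\}$ if $\Lambda$ is neither discrete nor dense;

\noindent{\rm (iii)} $\Z_+\cup\{\infty\}$ if $\Lambda$ is dense.

\noindent Each of these values is taken on a dense subset of $\CAP_0(\Lambda)$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{trig}, and $n(0)=0$.

(i) The field is doubly periodic with zero mean, so \eqref{poisson} has a periodic solution.

(ii) The closure of $\Lambda$ is a line or a discrete union of parallel lines. Hence $\Lambda\cdot\tau\subset2\pi\Z$ for some $\tau\ne0$, and Lemma \ref{l1} (iv) applies. After a rotation, $\Lambda\cap(\R\times\{0\})$ is dense in $\R\times\{0\}$. Pick $(\lambda_j,0)\in\Lambda$ with $2^{-j-1}\le\lambda_j\le2^{-j}$ and put
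\[
\varphi(x)=\sum_{j\ge1}2^{3j/2}(1-\cos\lambda_jx_1).
\]
Then $\Delta\varphi\in\CAP_0(\Lambda)$. For $2^{j-1}\le|x_1|\le2^j$, the $j$th term is at least $c|x_1|^{3/2}$. Thus $n(\Delta\varphi)=\infty$ by Lemma \ref{l1} (v).

(iii) The mean of $\cos(\lambda\cdot x)$ over the circle $|\lambda|=2^{-j}$ is $J_0(2^{-j}|x|)$, where $J_0$ is the Bessel function. Approximate this mean by a Riemann sum, and move the nodes slightly into $\Lambda$. We obtain a convex combination $g_j$ of functions $1-\cos(\lambda\cdot x)$, with $\lambda\in\Lambda$ and $0<|\lambda|\le2^{1-j}$, such that
\[
\big|g_j(x)-1+J_0(2^{-j}|x|)\big|\le2^{-j}\quad\text{for }|x|\le e^{j^2}.
\]
For all $x$ the left side is at most $2$. Since $1-J_0(r)=O(r^2)$ at zero and $J_0(r)=O(r^{-1/2})$ at infinity,
\[
g(x):=\sum_{j\ge1}g_j(x)=\log_2|x|+O\big(\sqrt{\ln|x|}\big),\qquad|x|\to\infty .
\]
Moreover $|\Delta g_j|\le4^{1-j}$, so $\Delta g\in\CAP_0(\Lambda)$.

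For $m\in\N$ take $\varphi=(m+\frac12)(\ln2)g$. Then $e^{\varphi}=|x|^{m+1/2+o(1)}$. By Lemma \ref{l1} (i), every element of $\CF(\varphi)$ is a polynomial, and a polynomial belongs to $\CF(\varphi)$ exactly when its degree is less than $m$. Lemma \ref{l1} (ii) gives $n(\Delta\varphi)=m$.

For $m=\infty$ take $\varphi=\sum_jjg_j$. Then $\varphi\ge Kg-2K^2$ for every $K\in\N$, so $\CF(\varphi)$ contains all polynomials.
\end{proof}

\begin{xrem}
Part (iii) applies to the limit periodic fields with $\Lambda=\Q^2$, and to the quasi-periodic ones with $\Lambda=\Z^2+\Z(\sqrt2,\sqrt3)$. A group with one generator is discrete. A group with two generators need not be discrete, but is never dense. This gives the first row of the table in the Introduction.
\end{xrem}

\subsection{Absence of a spectral gap}
The following statement was obtained in \cite[Proposition 4.7]{ber} under the hypothesis that \eqref{poisson} has a solution which is non-negative near infinity and is $o(|x|)$. Whether it holds for all the fields of \cite[Theorem 4.6]{ber} was left open there.

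\begin{proposition}\label{gap}
If $b$ is almost periodic and $b_0=0$, then zero is a limit point of $\sigma(H)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l1} (ii), after replacing $b$ by $-b$ if necessary, we may assume $\Ker a=\{0\}$. It then suffices to show that $\inf\sigma(a^*a)=0$. We adapt the exponential test functions of \cite{ber}.

Let $\eta>0$ and $R\ge2$. Choose a real trigonometric polynomial $P$ with $\|b-\Delta P\|_\infty\le R^{-2}$ and $\inf P=0$, and a point $y$ with $P(y)\le1$. Since $|\Delta P|\le\|b\|_\infty+1$, the mean of $P$ over the unit disc about $y$ is bounded independently of $R$. By Jensen's inequality, $\int_{|x-y|<1}e^{-2P}dx\ge c>0$ with $c$ independent of $R$.

In the disc $|x-y|<2R$ solve $\Delta h=b-\Delta P$ with zero boundary values. Then $|h|\le1$, and in this disc $\varphi=P+h+\re g$ with $g$ holomorphic. Put
\[
\chi=\big(e^{-\eta|x-y|}-e^{-\eta R}\big)_+,\qquad u=\chi e^{g-\varphi}.
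\]
We have $|u|=\chi e^{-P-h}$ and $|au|=|\nabla\chi|e^{-P-h}$. On the support of $\chi$ we have $|\nabla\chi|=\eta(\chi+e^{-\eta R})$ almost everywhere. Hence
\[
\|au\|\le\eta\|u\|+C\eta Re^{-\eta R},\qquad\|u\|\ge c'(e^{-\eta}-e^{-\eta R}).
\]
Letting $R\to\infty$ gives $\inf\sigma(a^*a)\le\eta^2$, and $\eta$ is arbitrary.
\end{proof}

\section{Smooth quasi-periodic magnetic fields}\label{s4}

\subsection{The possible multiplicities}
Let $\omega_1,\dots,\omega_N\in\R^2$ be linearly independent over $\Q$, and let $d\in\{1,2\}$ be the dimension of their real span. Put
\[
\T=\R/2\pi\Z,\qquad\Omega x=(\omega_1\cdot x,\dots,\omega_N\cdot x),\qquad\lambda_k=\sum_jk_j\omega_j .
\]
A \emph{smooth field of type $(N,d)$} is a function
\begin{equation}\label{qp}
b(x)=F(\Omega x)=\sum_{k\in\Z^N\setminus\{0\}}b_ke^{i\lambda_k\cdot x},
\end{equation}
where $F\in C^\infty(\T^N;\R)$ has zero mean. Thus $b_k=O(|k|^{-K})$ for every $K$. The field is called \emph{analytic} if $F$ is real analytic.

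\begin{thm}\label{th2}
The set of values of $\dim\Ker H$ over all smooth fields of type $(N,d)$ is

\noindent{\rm (i)} $\{0\}$ if $N\le d+1$;

\noindent{\rm (ii)} $\{0,\infty\}$ if $d=1$ and $N\ge3$, or if $d=2$ and $N\in\{4,5\}$;

\noindent{\rm (iii)} $\Z_+\cup\{\infty\}$ if $d=2$ and $N\ge6$.

\noindent The same is true for analytic fields. More precisely, for each $(N,d)$ there is one system of frequencies for which all the listed values are attained by functions $F$ that extend to entire functions on $\C^N$.
\end{thm}

\begin{xrem}
(i) By \eqref{trig}, for these frequencies each listed value is attained on a dense set of smooth $F$ of zero mean. For the same reason, the examples can be taken to depend on all $N$ angles.

(ii) The frequencies of an example with $n(b)\ne0$ must be Liouvillean. Indeed, a bound $|\lambda_k|\ge c|k|^{-K}$ yields a bounded solution of \eqref{poisson}.

(iii) The negative statements use only finitely many derivatives of $F$. We have not determined the least regularity under which they hold. By Theorem \ref{th1}, continuity is not enough.
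\end{xrem}

We prove the theorem in the next three subsections. Constants $c,C>0$ may depend on $F$ and the $\omega_j$. For a set $S=-S\subset\Z^N\setminus\{0\}$ put
\[
\varphi_S(x)=\sum_{k\in S}\frac{b_k}{|\lambda_k|^2}\big(1+i\lambda_k\cdot x-e^{i\lambda_k\cdot x}\big).
\]
This function is real, and
\begin{equation}\label{tail}
|\varphi_S(x)|\le\tfrac12|x|^2\sum_{k\in S}|b_k| .
\end{equation}
The full sum $\varphi_*:=\varphi_{\Z^N\setminus\{0\}}$ solves \eqref{poisson}.

The arithmetic enters through the following inequality. If $r>N-d$ and $k^1,\dots,k^r\in\Z^N$ are linearly independent, then
\begin{equation}\label{wedge}
1\le C\sum_{i=1}^r|\lambda_{k^i}|\prod_{j\ne i}|k^j| .
\end{equation}
To see this, let $p^i$ be the orthogonal projection of $k^i$ onto the kernel of the map $\R^N\ni k\mapsto\lambda_k$, which has dimension $N-d$. Then $|k^i-p^i|\le C|\lambda_{k^i}|$ and $p^1\wedge\dots\wedge p^r=0$, whereas $|k^1\wedge\dots\wedge k^r|\ge1$. Replacing the factors one by one gives \eqref{wedge}.

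\subsection{Fields without zero modes}
The next proof is in the spirit of Gordon's lemma \cite{g}. Lemma \ref{l2} takes the place of the transfer matrices.

\begin{proposition}\label{p1}
If $b$ is a smooth field of type $(N,d)$ with $N\le d+1$, then $n(b)=0$.
\end{proposition}

\begin{proof}
If $|\lambda_k|\ge|k|^{-3}$ for all but finitely many $k$, then \eqref{poisson} has a bounded solution. Otherwise $N=d+1$, and there are infinitely many primitive vectors $\kappa\in\Z^N$ with
\[
\rho:=|\lambda_\kappa|\le q^{-3},\qquad q:=|\kappa| .
\]
Below $q\to\infty$ along these vectors. It suffices to prove that $\CF(\varphi_*)=\{0\}$, since the same then holds for $-b$. Assume the contrary. Dividing by a power of $z$, we find $f\in\CF(\varphi_*)$ with $f(0)\ne0$.

Let $P=P_1+P_2$ be the sum of the terms $-b_k|\lambda_k|^{-2}e^{i\lambda_k\cdot x}$ over $0<|k|\le\rho^{-1/2}$, where $P_1$ collects the terms with $k\in\Z\kappa$. By \eqref{wedge} with $r=2$, all frequencies of $P_2$ satisfy $|\lambda_k|\ge c/q$. By \eqref{tail}, for large $q$ and some $\beta\in\C$,
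\begin{equation}\label{dec}
|\varphi_*(x)-P(x)+P(0)-\re(\beta z)|\le\rho^3|x|^2,\qquad x\in\R^2 .
\end{equation}
We claim that every point of the plane is within distance $C/\rho$ of the set
\[
\Gamma=\{x:\ |x|\ge1/\rho,\ P(x)\le P(0)+1\}.
\]

Every point is within $C/\rho$ of a point $x'$ with $|x'|\ge2/\rho$ and $\kappa\cdot\Omega x'=\lambda_\kappa\cdot x'\in2\pi\Z$. Since $\kappa$ is primitive, the set
\[
Y=\{y\in\kappa^\perp:\ \Omega x'+y\in2\pi\Z^N\}
\]
is a translate of the lattice $\kappa^\perp\cap2\pi\Z^N$. The vectors $\kappa_ie_j-\kappa_je_i$ span $\kappa^\perp$, so this lattice has covering radius at most $Cq$.

Let $\mathbf n$ be a unit normal to the hyperplane $\Omega(\R^2)\subset\R^N$. For $y\in\kappa^\perp$ write $y=\Omega\xi(y)+(y\cdot\mathbf n)\mathbf n$, with $\xi$ linear and $|\xi(y)|\le C|y|$. The distance from $\kappa$ to $\R\mathbf n$ is at most $C\rho$, so $|y\cdot\mathbf n|\le C\rho|y|/q$. Every closed half-space of $\kappa^\perp$ containing $0$ contains a point of $Y$ of length at most $Cq$. Hence we can choose $y\in Y$ such that $\xi=\xi(y)$ satisfies
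\[
|\xi|\le Cq,\qquad\nabla P_1(0)\cdot\xi\le0,\qquad\dist\big(\Omega(x'+\xi),2\pi\Z^N\big)\le C\rho .
\]
Then
\begin{align*}
P_1(x'+\xi)=P_1(\xi)&\le P_1(0)+Cq^2\sum_{|k|\ge q}|b_k|=P_1(0)+o(1),\\
P_2(x'+\xi)&\le P_2(0)+Cq^2\rho\sum_k|k||b_k|=P_2(0)+o(1).
\end{align*}
So $x'+\xi\in\Gamma$ for large $q$, which proves the claim.

Apply Lemma \ref{l2} to $fe^{-\beta z}$ with $\eta=\rho^3$. The required boundedness follows from \eqref{dec} and Lemma \ref{l1} (i). We obtain
\[
|f(0)|\le2e\sup_{|x|\ge1/\rho}|f|e^{-\varphi_*}.
\]
The right side tends to zero as $q\to\infty$, a contradiction.
\end{proof}

\subsection{Fields with at most five frequencies}
By Lemma \ref{l1} (iii), a finite non-zero multiplicity forces a solution of \eqref{poisson}, for $b$ or for $-b$, to tend to $+\infty$. With at most five frequencies, such a solution must grow fast, except near one line at each scale.

\begin{proposition}\label{p2}
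Let $b$ be a smooth field of type $(N,2)$ with $N\le5$. Let $\varphi\ge0$ be a solution of \eqref{poisson} tending to $+\infty$ at infinity. Then for every sufficiently large $\varrho$ there is a unit vector $\nu\in\R^2$ such that
\[
\varphi(x)\ge|x|^{3/2}\quad\text{whenever}\quad\varrho\le|x|\le\varrho^4\ \text{ and }\ |\nu\cdot x|\ge|x|/8 .
\]
\end{proposition}

The proof is given in Section \ref{a1} of the Appendix.

\begin{proposition}\label{p3}
If $b$ is a smooth field of type $(N,2)$ with $N\le5$, then $n(b)\in\{0,\infty\}$.
\end{proposition}

\begin{proof}
Assume that $0<n(b)<\infty$. After a change of the sign of $b$ if necessary, Lemma \ref{l1} (iii) provides $\varphi$ as in Proposition \ref{p2}, and $\dim\CF(\varphi)<\infty$. We construct a subharmonic minorant of $\varphi$ with infinite mass.

Let $j_0$ be large. For $j\ge j_0$, let $\nu_j=(\cos\theta_j,\sin\theta_j)$ be the vector given by Proposition \ref{p2} for $\varrho=\exp(2^j)$. Since $\nu_j$ may be replaced by $-\nu_j$, we can arrange that $|\theta_{j+1}-\theta_j|\le\pi/2$. Choose $\theta\in C^\infty(\R)$ which is constant on $(-\infty,2^{j_0+1}]$, passes monotonically from $\theta_j$ to $\theta_{j+1}$ on $[2^{j+1},2^{j+2}]$, and satisfies $|\theta'|+|\theta''|\le C2^{-j_0}$. In polar coordinates $(r,\vartheta)$ put
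\[
w=r^{3/2}\big(\cos^2\phi-\tfrac1{16}\big),\qquad\phi=\vartheta-\theta(\ln r).
\]
For $r>0$,
\[
r^{1/2}\Delta w=\tfrac94\big(\cos^2\phi-\tfrac1{16}\big)+2-4\cos^2\phi+O(2^{-j_0})\ge\tfrac7{64}-C2^{-j_0}\ge\tfrac1{10}.
\]
As $w\in C^1(\R^2)$, it is subharmonic in the whole plane, and $\Delta w$ has infinite mass.

Let $2^{j+1}\le\ln r\le2^{j+2}$ with $j\ge j_0$. If $|\cos\phi|\le1/4$, then $w\le0\le\varphi$. Suppose that $|\cos\phi|>1/4$. The unit vector with argument $\theta(\ln r)$ equals $c_1\nu_j+c_2\nu_{j+1}$, where $c_1,c_2\ge0$ and $c_1+c_2\le\sqrt2$. So $|\nu\cdot x|\ge r/8$ for $\nu=\nu_j$ or for $\nu=\nu_{j+1}$. Both vectors are admissible at the radius $r$, and hence $\varphi\ge r^{3/2}\ge w$.

Thus $w\le\varphi+C$ on $\R^2$, and $\CF(w)\subset\CF(\varphi)$. This contradicts Proposition \ref{rs}.
\end{proof}

\subsection{Analytic fields with zero modes}
Our examples are built from functions of one variable with three frequencies.

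\begin{proposition}\label{p4}
There exist $\omega\in\R^3$ and positive sequences $R_n\to\infty$ and $\eta_n=o(R_n^{-2})$ with the following properties. Call $\psi:\R\to[0,\infty)$ admissible if $\psi(0)=0$ and $\psi''(t)=F(t\omega)$, where $F:\T^3\to\R$ extends to an entire function and $\psi''$ has mean value zero.

\noindent{\rm (i)} There is an admissible $\psi$ with $\psi(t)\ge|t|-C$.

\noindent{\rm (ii)} For every $\mu>0$ there is an admissible $\psi$ such that
\begin{gather}
\liminf_{|t|\to\infty}\frac{\psi(t)}{\ln|t|}\ge\mu,\label{low}\\
\sup_{t\in\R}\big(\psi(t)-\eta_nt^2\big)<\infty\quad\text{for all large }n,\label{up1}\\
\sup_{t\in R_n\Z}\big(\psi(t)-\eta_nt^2\big)\le(\mu+o(1))\ln R_n\quad\text{as }n\to\infty.\label{up2}
\end{gather}
\end{proposition}

The proof is given in Section \ref{a2} of the Appendix.

\begin{xrem}
We interlace two Liouvillean scales, so that one of them produces growth whenever the other recurs. This idea comes from Yoccoz's counterexample to the Denjoy--Koksma inequality on $\T^2$ \cite{y}. Fr\k{a}czek and Lema\'nczyk \cite{fl} used it to obtain $C^r$ cocycles with discrete orbits, a phenomenon found by Besicovitch \cite{be} for continuous cocycles. Part (i) is of that kind. The additional feature of part (ii) is that $\psi$ returns to the exact logarithmic level on lattices fine enough for Lemma \ref{l2}.
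\end{xrem}

\begin{proof}[Proof of Theorem \ref{th2}]
Propositions \ref{p1} and \ref{p3} exclude all values that are not listed, except when $d=1$ and $N\ge3$. In that case $b$ is constant along a direction, and Lemma \ref{l1} (iv) applies. The value $0$ is attained for $F=0$.

Take $\psi$ from Proposition \ref{p4} (i) and $b(x)=\psi''(x_1)$. Then $n(b)=\infty$ by Lemma \ref{l1} (v). The components $\omega^1,\omega^2,\omega^3$ of $\omega$ are rationally independent. Indeed, otherwise we could express them in a basis of the group they generate, and $b$ would be a smooth field of type $(N,1)$ with $N\le2$, contrary to Proposition \ref{p1}. So $b$ has type $(3,1)$. Adjoining further independent frequencies, we can regard it as a field of any type $(N,d)$ with $N\ge d+2$.

Now let $m\in\N$. Take $\psi$ from Proposition \ref{p4} (ii) with $\mu=m-\frac14$, and put
\[
\varphi(x)=\psi(x_1)+\psi(x_2),\qquad b=\Delta\varphi .
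\]
This is an analytic field with the six independent frequencies $(\omega^j,0)$ and $(0,\omega^j)$, which do not depend on $m$. Again we may adjoin more. We show that $\CF(\varphi)$ consists of the polynomials of degree less than $m$.

Since $2(m-1)-2\mu=-\frac32$, \eqref{low} gives $\int(1+|t|)^{2m-2}e^{-2\psi(t)}dt<\infty$. Hence these polynomials belong to $\CF(\varphi)$.

Conversely, let $f\in\CF(\varphi)$, so that $|f|\le Ce^\varphi$ by Lemma \ref{l1} (i). By \eqref{up1}, the function $|f|e^{-\eta_n|z|^2}$ is bounded for large $n$. Since $\eta_nR_n^2\to0$, Lemma \ref{l2} applies with $\Gamma=R_n\Z^2$. Together with \eqref{up2} it yields
\[
\max_{|z|=R_n}|f(z)|\le R_n^{2\mu+o(1)} .
\]
By Cauchy's estimates, $f$ is a polynomial. Finally $|f(R_n)|\le Ce^{\psi(R_n)}\le R_n^{\mu+o(1)}$, so $\deg f\le\mu<m$. Lemma \ref{l1} (ii) now gives $n(b)=m$.
\end{proof}

\appendix

\section{Growth of solutions of the Poisson equation}

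\subsection{Proof of Proposition \ref{p2}}\label{a1}
Put $M=\varrho^{1/25}$. All asymptotics refer to $M\to\infty$. We repeatedly use that $\sum_{|k|>M^{1/4}}|b_k|=O(M^{-K})$ for every $K$.

\smallskip
\underline{Step 1:} the even part of $\varphi$. By dominated convergence, $\varphi_*(x)=o(|x|^2)$ at infinity. The harmonic function $\varphi-\varphi_*$ is therefore bounded below by $-o(|x|^2)$, so it is affine. Put
\[
E_S(x)=\varphi_S(x)+\varphi_S(-x)=\sum_{k\in S}\frac{4b_k}{|\lambda_k|^2}\sin^2\frac{\lambda_k\cdot x}2,\qquad|E_S(x)|\le|x|^2\sum_{k\in S}|b_k| .
\]
The full sum $E=E_{\Z^N\setminus\{0\}}$ equals $\varphi(x)+\varphi(-x)-2\varphi(0)$, and so tends to $+\infty$.

\smallskip
\underline{Step 2:} recurrence along lines. For $X\ge1$ let $Z(X)=\{k\ne0:|\lambda_k|\le1/X\}$. We claim that for every unit vector $v$ there is $\tau$ such that
\begin{equation}\label{rec}
0<\tau\le CX^5,\qquad E_{Z(X)}(\tau v)\ge2,
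\end{equation}
with $C$ independent of $v$ and $X$.

Let $C_1=4\pi^2N\sum|k|^2|b_k|$, and fix $T>0$ such that $E(x)\ge C_1+2$ for $|x|\ge T$. By Dirichlet's theorem, there is $\tau\in T\N$ with $\tau\le T(2X)^N$ and $\dist(\tau\omega_j\cdot v,2\pi\Z)\le2\pi/X$ for all $j$. Then
\[
4\sin^2(\tau\lambda_k\cdot v/2)\le4\pi^2N|k|^2X^{-2}.
\]
Hence the terms with $|\lambda_k|>1/X$ contribute at most $C_1$ to $E(\tau v)$, and \eqref{rec} follows.

\smallskip
\underline{Step 3:} alignment of the small frequencies. Put
\[
S=\{k\in Z(M):|k|\le M^{1/4}\},\qquad S'=S\cap Z(M^{400}).
\]
For large $M$, the set $S'$ contains two linearly independent vectors $k^1,k^2$. Indeed, otherwise some unit vector $v$ is orthogonal to all $\lambda_k$ with $k\in S'$. For $\tau\le CM^{2000}$ we would then have
\[
|E_{Z(M^{400})}(\tau v)|\le\tau^2\sum_{|k|>M^{1/4}}|b_k|=o(1),
\]
contrary to \eqref{rec}.

On the other hand, $S$ does not contain four linearly independent vectors. Since $N-2<4$, these would give $1\le CM^{-1/4}$ by \eqref{wedge}. This is where the hypothesis $N\le5$ is essential.

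Therefore the span of $S$ has a basis $k^1,k^2$, or a basis $k^1,k^2,k^3$ with $k^3\in S$. Fix a unit vector $v$, which in the second case we take orthogonal to $\lambda_{k^3}$. A coordinate of $k\in S$ in this basis is, in modulus, a quotient of the norms of two exterior products of integer vectors. The denominator is at least $1$, so the coordinate is at most $M^{3/4}$. It follows that
\begin{equation}\label{par}
|\lambda_k\cdot v|\le2M^{-399},\qquad k\in S .
\end{equation}

\smallskip
\underline{Step 4:} expansion in the direction $v$. Write $\varphi=\Psi+\Theta$, where
\[
\Theta(x)=\varphi_{Z(M)\setminus S}(x)-\sum_{|\lambda_k|>1/M}\frac{b_k}{|\lambda_k|^2}e^{i\lambda_k\cdot x}.
\]
By \eqref{tail}, $\Theta(x)=O(M^2)$ for $|x|\le2M^{120}$. By Step 1, $\Psi-\varphi_S$ is affine, with gradient $O(M)$. Put
\[
\beta=\partial_v\Psi(0)=O(M),\qquad g=\nabla\partial_v\Psi(0)=O(1),\qquad\varepsilon=g\cdot v .
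\]
The second derivatives of $\partial_v\Psi$ are bounded by $\sum_{k\in S}|b_k||\lambda_k\cdot v|$, which is $O(M^{-399})$ by \eqref{par}. Thus $\partial_v\Psi(y)=\beta+g\cdot y+O(M^{-399}|y|^2)$. Integrating along $v$, we get
\begin{equation}\label{taylor}
\Psi(x+tv)=\Psi(x)+(\beta+g\cdot x)t+\tfrac12\varepsilon t^2+o(1),
\end{equation}
uniformly for $|x|,|t|\le M^{120}$.

Take $\tau$ from \eqref{rec} with $X=M$. Since $E_{Z(M)\setminus S}(\tau v)=o(1)$, we have
\[
2-o(1)\le E_S(\tau v)=\Psi(\tau v)+\Psi(-\tau v)-2\Psi(0)=\varepsilon\tau^2+o(1).
\]
Consequently
\begin{equation}\label{eps}
|g|\ge\varepsilon\ge cM^{-10}.
\end{equation}

\smallskip
\underline{Step 5:} conclusion. Put $\nu=g/|g|$. Let $M^{25}\le|x|\le M^{100}$ and $|\nu\cdot x|\ge|x|/8$. By \eqref{eps}, $|g\cdot x|\ge\varepsilon|x|/8\ge cM^{15}$. Hence $|\beta+g\cdot x|\ge\varepsilon|x|/16$ for large $M$.

Use \eqref{taylor} with $t=-(\beta+g\cdot x)/\varepsilon=O(M^{110})$. Since $\varphi$ is non-negative,
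\[
0\le\varphi(x+tv)=\varphi(x)-\frac{(\beta+g\cdot x)^2}{2\varepsilon}+O(M^2).
\]
So $\varphi(x)\ge cM^{-10}|x|^2-CM^2$. As $|x|^{1/2}\ge M^{25/2}$, this is at least $|x|^{3/2}$ for large $M$. \qed

\subsection{Proof of Proposition \ref{p4}}\label{a2}
All asymptotics refer to $n\to\infty$.

\smallskip
\underline{Step 1:} the frequencies. Define integers by
\[
s_1=2,\qquad Q_n=2^{s_n^3},\qquad s_{n+1}=Q_n^{10},\qquad L_n=s_n^2 .
\]
By induction, $\prod_{j\le n}(Q_j+1)\le Q_n^2=s_{n+1}^{1/5}$. Let $\gamma_0=1$, let $\gamma_1$ be the continued fraction $[0;Q_1,Q_2,\dots]$, and let $\gamma_{n+1}=\gamma_{n-1}-Q_n\gamma_n$. Then $Q_n<\gamma_{n-1}/\gamma_n<Q_n+1$, and so $Q_n\le1/\gamma_n\le Q_n^2$. Put
\[
\alpha_n=\sum_{j\ge n}L_j\gamma_j,\qquad R_n=\frac{2\pi}{\alpha_n},\qquad T_n=\frac\pi{\gamma_n},\qquad\eta_n=s_n^{-1/2}R_n^{-2}.
\]
Then $\eta_nR_n^2\to0$, and
\begin{equation}\label{sizes}
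\alpha_n\sim L_n\gamma_n,\qquad T_n\sim\tfrac12s_n^2R_n,\qquad\ln T_n\sim\ln R_n\asymp s_n^3,\qquad R_{n-1}=O(s_n^{1/5}).
\end{equation}
In particular, $R_n/2<T_n<R_{n+1}/2$ for large $n$.

Let $\omega=(\gamma_0,\gamma_1,\alpha_1)$. Starting from the standard basis $l_0,l_1,k_1$ of $\Z^3$, define
\[
l_{n+1}=l_{n-1}-Q_nl_n,\qquad k_{n+1}=k_n-L_nl_n .
\]
Then
\begin{equation}\label{vec}
l_n\cdot\omega=\gamma_n,\qquad k_n\cdot\omega=\alpha_n,\qquad|l_n|\le s_n^{1/5},\qquad|k_{n+1}|=O(s_n^{11/5}).
\end{equation}
Let $F_n$ be real trigonometric polynomials on $\T^3$ of degree $O(ns_n^{11/5})$, and suppose that the moduli of the coefficients of $F_n$ have sum $O(R_n^{-1/2})$. Their degrees are $o(\ln R_n)$ by \eqref{sizes}. Hence $\sum F_n$ converges uniformly on every set $\{\theta\in\C^3:|\im\theta|\le K\}$, and its sum is entire. We use this criterion twice.

\smallskip
\underline{Step 2:} proof of (i). Put
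\[
h_n(t)=\frac{1-\cos\alpha_{n+1}t}{\alpha_{n+1}^2}.
\]
Then $0\le h_n(t)\le t^2/2$, the function $h_n$ vanishes on $R_{n+1}\Z$, and
\begin{equation}\label{hn}
h_n(t)\ge\frac{2t^2}{\pi^2}\quad\text{for }|t|\le R_{n+1}/2 .
\end{equation}
Since $h_n''(t)=\cos(k_{n+1}\cdot t\omega)$, the function $\psi=\sum_{n\ge1}R_n^{-1/2}h_n$ is admissible by Step 1. For $R_n/2\le|t|\le R_{n+1}/2$, \eqref{hn} gives $\psi(t)\ge cR_n^{-1/2}t^2\ge c'|t|^{3/2}$. This proves (i).

\smallskip
\underline{Step 3:} definition of $\psi$ in (ii). We use the Fej\'er kernel in the form
\[
G_D(\theta)=1-\Big(\frac{\sin(D\theta/2)}{D\sin(\theta/2)}\Big)^2=\frac2D\sum_{j=1}^{D-1}\Big(1-\frac jD\Big)(1-\cos j\theta).
\]
The coefficients on the right are positive and have sum less than $1$. Moreover,
\begin{equation}\label{fejer}
0\le G_D(\theta)\le\min\{1,D^2\theta^2\},\qquad G_D(\theta)\ge1-\frac{\pi^2}{D^2\theta^2}\quad\text{for }0<|\theta|\le\pi .
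\end{equation}
Put
\[
u_n(t)=\mu(\ln R_n)\,G_{nL_n}(\gamma_nt),\qquad\psi=\sum_{n\ge1}(u_n+\eta_nh_n).
\]
We have $u_n''(t)+\eta_nh_n''(t)=F_n(t\omega)$, where $F_n$ has the frequencies $\pm k_{n+1}$ and $jl_n$ with $0<|j|<nL_n$. By \eqref{vec}, its degree is $O(ns_n^{11/5})$. Since $nL_n\gamma_n\le2\pi n/R_n$, the moduli of its coefficients have sum $O(n^2R_n^{-2}\ln R_n)$. None of the corresponding frequencies on $\R$ vanishes. So $\psi$ is admissible by Step 1.

\smallskip
\underline{Step 4:} the lower bound. Let $R_n/2\le|t|\le T_n$. By \eqref{sizes}, $(1+o(1))\pi/L_n\le\gamma_n|t|\le\pi$. Then \eqref{fejer} gives
\[
\psi(t)\ge u_n(t)\ge\mu\big(1-O(n^{-2})\big)\ln R_n\ge(\mu-o(1))\ln|t| .
\]
Let $T_n\le|t|\le R_{n+1}/2$. By \eqref{hn} and \eqref{sizes},
\[
\frac{\psi(t)}{\ln|t|}\ge\frac{2\eta_nt^2}{\pi^2\ln|t|}\ge\frac{2\eta_nT_n^2}{\pi^2\ln T_n}\ge cs_n^{1/2}\longrightarrow\infty .
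\]
These ranges cover a neighbourhood of infinity, which proves \eqref{low}.

\smallskip
\underline{Step 5:} the upper bounds. By \eqref{fejer}, $u_j(t)\le4\pi^2\mu j^2R_j^{-2}(\ln R_j)t^2$. Hence, for large $n$ and all $t$,
\[
\sum_{j>n}u_j(t)+\sum_{j\ge n}\eta_jh_j(t)\le\big(\tfrac12+o(1)\big)\eta_nt^2\le\eta_nt^2 .
\]
The remaining terms of $\psi$ are bounded and finite in number, which gives \eqref{up1}. Among them, $h_{n-1}$ vanishes on $R_n\Z$, and $u_n\le\mu\ln R_n$. For the others, \eqref{sizes} yields
\[
\sum_{j<n}u_j+\sum_{j<n-1}\eta_jh_j=O(R_{n-1}^2)=O(s_n^{2/5})=o(\ln R_n),
\]
uniformly on $\R$. This proves \eqref{up2}. \qed

\end{document}
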